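\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PSW}{\boldsymbol{SW}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Spatial Mixing and Forgetful Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Caputo, Sinclair and Vigoda proved that strong spatial mixing (SSM) implies an $O(1)$ relaxation time for the Swendsen-Wang dynamics on cubes of $\Z^d$. We give a short, self-contained proof, which consists of one application of the Cauchy-Schwarz inequality and one path coupling. Apart from stationarity, the only property of the dynamics that we use is that a step has a positive chance of never reading the spins in a given small cube. The same argument recovers their relaxation time bounds for the alternating scan and for general block dynamics.
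\end{abstract}

\section{Introduction}

The \emph{ferromagnetic Potts model} on a graph $G=(V,E)$ gives a configuration $\sigma\in\{1,\dots,q\}^V$ probability proportional to $e^{\beta|E(\sigma)|}$, where $\beta>0$ and $E(\sigma)$ is the set of edges whose endpoints have equal spins. A popular way to sample from it is the \emph{Swendsen-Wang (SW) dynamics}~\cite{SW}, which recolors random clusters throughout the graph in every step. We take $G$ to be an $n$-vertex cube of $\Z^d$ and assume \emph{strong spatial mixing (SSM)}: the effect of one boundary spin decays exponentially with the distance from it. Precise definitions appear in Sections~\ref{sec:background} and~\ref{sec:sw}.

Let $\PSW$ be the transition matrix of the dynamics and $\lambda(\PSW)$ its spectral gap, whose inverse is the \emph{relaxation time}. Our purpose is to give a simple proof of the following theorem of Blanca, Caputo, Sinclair and Vigoda~\cite[Theorem 1.3]{BCSV}.

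\begin{theorem}\label{thm:sw}
Let $q\ge2$, $\beta>0$ and $d\ge1$. If the Potts model has SSM, then $\lambda(\PSW)=\Omega(1)$, uniformly over all cubes of $\Z^d$ and all boundary conditions.
\end{theorem}

\noindent
On $\Z^2$ the Potts model has SSM whenever $\beta<\log(1+\sqrt q)$ \cite{BDC,Alexander,MOS}. As in~\cite{BCSV}, this gives the following consequence.

\begin{cor}
For $q\ge2$ and $\beta<\log(1+\sqrt q)$, the SW dynamics on square boxes of $\Z^2$ has relaxation time $O(1)$.
\end{cor}

Before~\cite{BCSV}, the best bound under SSM was Ullrich's $\lambda(\PSW)=\Omega(1/n)$ \cite{Ullrich}. The proof in~\cite{BCSV} factorizes the dynamics on the joint space of spins and edges, passes through three auxiliary chains that update isolated vertices, and analyzes the last of these as a product chain. Blanca, Caputo, Parisi, Sinclair and Vigoda~\cite{BCPSV} later obtained $O(\log n)$ mixing by means of entropy factorization. The shortest earlier route to Theorem~\ref{thm:sw} that we know uses a recent result of Blanca, Gheissari, Park and Zhang~\cite{BGPZ}: on bounded-degree graphs, $\lambda(\PSW)$ is at least a constant times $n$ times the gap of the Glauber dynamics. That route still needs the optimal Glauber gap under SSM, which is usually obtained by analyzing a block dynamics and then comparing block updates with single-site updates. Guo and Pan~\cite{GP} prove entropy contraction for the SW dynamics under spectral independence, a hypothesis on arbitrary pinnings rather than on cubes.

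We deduce Theorem~\ref{thm:sw} from a statement that does not mention clusters. Informally, a chain is \emph{$\varepsilon$-forgetful} if its steps can be simulated so that, for each cube $\Lambda$, with probability at least $\varepsilon^{|\Lambda|}$ the outcome does not depend on the current spins in $\Lambda$ (see Definition~\ref{def:forget}).

\begin{theorem}\label{thm:forget}
Consider a spin system with SSM on a cube of $\Z^d$. Every $\varepsilon$-forgetful Markov chain $P$ that preserves the Gibbs distribution has $\lambda(P)\ge c$, where $c>0$ depends only on $\varepsilon$, $d$ and the SSM constants.
\end{theorem}

\noindent
The chain need not be reversible or local. Theorem~\ref{thm:forget} therefore also yields the other general relaxation time bounds of~\cite{BCSV} (Theorems 1.2 and 1.6 there).

\begin{theorem}\label{thm:other}
For a spin system with SSM on a cube of $\Z^d$, the systematic scan dynamics in any order has relaxation time $O(1)$, and any heat-bath block dynamics with $r$ blocks covering the cube has relaxation time $O(r)$.
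\end{theorem}

\noindent
In~\cite{BCSV} the scan bound for general systems is proved for the even/odd order; arbitrary orders were treated by Blanca and Rafid~\cite{BR}. All potentials here are finite. We do not revisit the worst-case mixing time bounds of~\cite{BCSV}, nor the extension of their block and scan results to hard constraints.

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:forget} and~\ref{sec:sw} contain the whole proof of Theorems~\ref{thm:forget} and~\ref{thm:sw}, and Section~\ref{sec:other} proves Theorem~\ref{thm:other}.

\subsection{Overview of Techniques}

The coins that the SW dynamics tosses on the edges can be tossed before looking at the configuration. If all coins on the edges touching a set $B$ fail, then the step never reads the spins in $B$, so nothing changes if we first resample these spins from their conditional distribution. By Cauchy-Schwarz, the dynamics is then at least half as fast as the heat-bath update of the random set $B$. We are free to make $B$ smaller, and we shrink it to a union of well-separated cubes of bounded size. For such a set, SSM makes path coupling contract. The proof needs no joint space, no Glauber dynamics, no tensorization and no gap estimate inside a cube.

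The ingredients have the following origins. The path coupling~\cite{BD} on cubes is that of Dyer, Sinclair, Vigoda and Weitz~\cite{DSVW}, in the tiled form used in~\cite{BCSV}, and the passage from contraction to a gap is due to Chen~\cite{Chen}. The set of spins that a random map reads is the \emph{update support} of Lubetzky and Sly~\cite{LS}, which Nam and Sly~\cite{NS} used for the SW dynamics. The closest relative of our comparison is the entropy argument of Guo and Pan~\cite[Proposition 4.2 and Corollary 7.2]{GP}, who compare an observation of edges with the resampling of the vertices missed by independent candidate edges. Lemma~\ref{lem:compare} is an $L_2$ form of that principle for arbitrary random maps. What we add is the choice of $B$, which lets path coupling finish the proof directly.

\section{Background}\label{sec:background}

\subsection{Spin systems}

A \emph{cube} of side $\ell$ is a translate of $\{1,\dots,\ell\}^d$. Distances in $\Z^d$ are $\ell_1$-distances, and $\partial\Lambda$ is the set of vertices outside $\Lambda$ with a neighbor in $\Lambda$. A spin system is given by a set of spins $S=\{1,\dots,q\}$, a symmetric function $U:S\times S\to\R$ and a function $W:S\to\R$. As in~\cite{BCSV}, a \emph{boundary condition} $\psi$ for a finite set $\Lambda$ assigns spins to some, all or none of the vertices of $\partial\Lambda$. The \emph{Gibbs distribution} on $S^\Lambda$ is
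\[
\mu_\Lambda^\psi(\sigma)\;\propto\;\exp\Big(\sum_{uv}U(\sigma(u),\sigma(v))+\sum_{v\in\Lambda}W(\sigma(v))\Big).
\]
Here $\sigma$ is extended by $\psi$, and the first sum runs over the edges that touch $\Lambda$ and have a spin at both ends. The Potts model is the case $U(s,s')=\beta\,\mathbf 1(s=s')$ and $W=0$.

Throughout, $V=\{1,\dots,N\}^d$, $\Omega=S^V$, and $\mu=\mu_V^\psi$ for an arbitrary fixed $\psi$. Given the spins outside a set $\Lambda\subseteq V$, the spins in $\Lambda$ have the Gibbs distribution on $\Lambda$ with the boundary condition induced by those spins and $\psi$.

\subsection{Strong spatial mixing}

We use the definition of~\cite{BCSV}, which concerns cubes only.

\begin{dfn}
The system has \emph{SSM} with constants $a,b>0$ if, for every cube $\Lambda$, every $D\subseteq\Lambda$ and every two boundary conditions $\xi,\xi'$ for $\Lambda$ that differ only at one vertex $v\in\partial\Lambda$, the marginals of $\mu_\Lambda^{\xi}$ and $\mu_\Lambda^{\xi'}$ on $D$ are at total variation distance at most $b\,e^{-a\dist(v,D)}$.
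\end{dfn}

\subsection{Analytic tools}

Inner products and norms are those of $L_2(\mu)$, and $\E$ averages over auxiliary randomness only. For a transition matrix $P$ with $\mu P=\mu$, put
\[
\rho(P)=\max\{\|Pf\|:\ \mu(f)=0,\ \|f\|=1\},\qquad \lambda(P)=1-\rho(P).
\]
If $P$ is reversible, $\lambda(P)$ is its absolute spectral gap. In general $\rho(P)^2=\rho(PP^*)$, so $1/\lambda(P)$ is the relaxation time as defined in~\cite{BCSV} for non-reversible chains as well.

For $B\subseteq V$, the \emph{heat-bath update} $K_B$ resamples the spins in $B$ from $\mu$ conditioned on the other spins. As an operator, it is the orthogonal projection onto the functions that do not depend on the spins in $B$.

\section{SSM and forgetful dynamics}\label{sec:forget}

A random map $F:\Omega\to\Omega$ \emph{represents} $P$ if $F(\sigma)$ has law $P(\sigma,\cdot)$ for every $\sigma$. A map \emph{ignores} $B\subseteq V$ if it takes the same value on any two configurations that agree outside $B$. Since $\Omega$ is a product space, a map that ignores several sets ignores their union.

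\begin{dfn}\label{def:forget}
For $\varepsilon\in(0,1]$, the chain $P$ is \emph{$\varepsilon$-forgetful} if it is represented by a random map $F$ with $\Pr[F\text{ ignores }\Lambda]\ge\varepsilon^{|\Lambda|}$ for every cube $\Lambda\subseteq V$.
\end{dfn}

We use three lemmas. The first is the only comparison in the proof.

\begin{lemma}\label{lem:compare}
Let $\mu P=\mu$ and let $F$ represent $P$. Let $B\subseteq V$ be a random set, defined jointly with $F$, such that $F$ always ignores $B$. Then $\rho(P)^2\le\rho(\E K_B)$.
\end{lemma}

The second supplies the cubes from which $B$ is built.

\begin{lemma}\label{lem:tiling}
For every integer $L\ge1$ there is a random family $\T$ of cubes contained in $V$, of side at most $L$ and at distance at least $3$ from one another, whose union $T$ satisfies
\[
\Pr[v\in T]\ge 6^{-d}\qquad\text{and}\qquad\Pr[v\in\partial T]\le 3d/L\qquad\text{for all }v\in V.
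\]
\end{lemma}

The third is the only place where SSM is used.

\begin{lemma}\label{lem:coupling}
Assume SSM. There is $L=L(a,b,d)$ with the following property. Let $\T$ be as in Lemma~\ref{lem:tiling}, and let $B$ be the union of a random subfamily of $\T$ that, conditionally on $\T$, contains each cube of $\T$ with the same probability $\theta$. Then $\rho(\E K_B)\le 1-\theta\,6^{-d}/2$.
\end{lemma}

\noindent
The choices of different cubes need not be independent.

\begin{proof}[Proof of Theorem~\ref{thm:forget}]
Take $F$ from Definition~\ref{def:forget} and $L$ from Lemma~\ref{lem:coupling}, and set $\theta=\varepsilon^{L^d}$. Draw $\T$ independently of $F$. Keep each cube $\Lambda\in\T$ that $F$ ignores with probability $\theta/\Pr[F\text{ ignores }\Lambda]\le1$, and discard all other cubes. Given $\T$, each cube is kept with probability exactly $\theta$, and $F$ ignores the union $B$ of the kept cubes. Lemmas~\ref{lem:compare} and~\ref{lem:coupling} give $\rho(P)^2\le1-\theta\,6^{-d}/2$, and hence
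\begin{equation}\label{eq:gap}
\lambda(P)\ge \tfrac14\,6^{-d}\,\varepsilon^{L^d}.\qedhere
\end{equation}
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\mu(g)=0$ and put $f=Pg=\E[g\circ F]$, so that $\mu(f)=0$. The function $g\circ F$ does not depend on the spins in $B$, so it is fixed by the projection $K_B$. By Cauchy-Schwarz,
\[
\|f\|^2=\E\inner{f}{g\circ F}=\E\inner{K_Bf}{g\circ F}
\le\big(\E\|K_Bf\|^2\big)^{1/2}\big(\E\|g\circ F\|^2\big)^{1/2}.
\]
Now $\E\|K_Bf\|^2=\inner{f}{(\E K_B)f}\le\rho(\E K_B)\|f\|^2$, and $\E\|g\circ F\|^2=\mu(P(g^2))=\|g\|^2$ by stationarity. Thus $\|Pg\|\le\rho(\E K_B)^{1/2}\|g\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
If $N\le L$, take $\T=\{V\}$. Otherwise we use a randomly shifted periodic pattern. Since SSM is assumed only for cubes, we push protruding cubes into $V$ instead of truncating them.

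Choose $\ell\in\{1,\dots,L\}$ and $x_1,\dots,x_d\in\{1,\dots,3L\}$ uniformly and independently. In coordinate $i$, take those intervals $x_i+3Lk+\{1,\dots,\ell\}$, $k\in\Z$, that meet $\{1,\dots,N\}$. Replace an interval that protrudes on the left by $\{1,\dots,\ell\}$, and one that protrudes on the right by $\{N-\ell+1,\dots,N\}$. The intervals start at distance at least $2L+1$ from one another and move by at most $L-1$, so they end at distance at least $3$. Let $\T$ consist of all products of one interval from each coordinate.

The replacements uncover no point of $V$, so $\Pr[v\in T]\ge\E(\ell/3L)^d\ge6^{-d}$ by Jensen's inequality. If $v\in\partial T$, then in some coordinate $i$ an interval ends at $v_i-1$ or starts at $v_i+1$. For an interval that was not moved, each of these $2d$ events determines $x_i$ given $\ell$; for one that was moved, it determines $\ell$. Hence $\Pr[v\in\partial T]\le2d\,(\frac1{3L}+\frac1L)\le 3d/L$.
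\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Put $R=(d/a)\log L$ and $w=(2R+1)^d+b$. Since $w=o(L)$, we can fix $L$ so that $3dw/L\le6^{-d}/2$. Write $K=\E K_B$.

Let $\sigma,\sigma'$ differ only at $v$. We couple one step of $K$ from $\sigma$ and from $\sigma'$, using the same $B$ in both. Given the spins outside $B$, the cubes of $B$ are resampled independently. We resample identically in both copies every cube that does not have $v$ on its boundary. There are three cases.
\begin{enumerate}
\item[(a)] If $v\in B$, no disagreement remains.
\item[(b)] If $v\notin B\cup\partial B$, the only disagreement is at $v$.
\item[(c)] If $v\in\partial B$, then $v\in\partial\Lambda$ for exactly one cube $\Lambda$ of $B$. By SSM, the two updates of $\Lambda$ can be coupled to agree on $\{u\in\Lambda:\dist(u,v)>R\}$ except with probability $be^{-aR}=bL^{-d}$. Besides $v$, the expected number of disagreements is then at most $(2R+1)^d+|\Lambda|\,bL^{-d}\le w$.
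\end{enumerate}
A vertex lies in, or next to, at most one cube of $\T$. So $\Pr[v\in B]=\theta\Pr[v\in T]$ and $\Pr[v\in\partial B]=\theta\Pr[v\in\partial T]$, and the expected number of disagreements after the step is at most
\[
1-\Pr[v\in B]+w\Pr[v\in\partial B]\le1-\theta\,(6^{-d}-3dw/L)\le1-\theta\,6^{-d}/2.
\]

As $K$ is self-adjoint, it has a mean-zero eigenfunction $f$ whose eigenvalue has modulus $\rho(K)$. Among pairs that differ at one vertex, choose $\sigma,\sigma'$ to maximize $M=|f(\sigma)-f(\sigma')|$; then $M>0$. The values of $f$ at any two configurations differ by at most $M$ times their number of disagreements. The coupling therefore gives
\[
\rho(K)\,M=|Kf(\sigma)-Kf(\sigma')|\le(1-\theta\,6^{-d}/2)\,M.\qedhere
\]
\end{proof}

\section{SSM and the Swendsen-Wang dynamics}\label{sec:sw}

Let $\mu$ be the Potts measure. Let $E$ consist of the edges inside $V$ and the edges from $V$ to the boundary vertices that carry a spin under $\psi$; for the free boundary condition there are none of the latter. From a configuration $\sigma$, the SW dynamics proceeds as follows.
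\begin{enumerate}
\item Retain each edge of $E(\sigma)$ independently with probability $p=1-e^{-\beta}$.
\item Give each connected component of the retained graph an independent uniform spin, except that a component containing a boundary vertex keeps the spin of that vertex.
\end{enumerate}
This chain is reversible with respect to $\mu$ \cite{SW,ES}.

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
Let $\omega\subseteq E$ contain each edge independently with probability $p$, and let $(s_v)_{v\in V}$ be independent uniform spins, independent of $\omega$. Define $F(\sigma)$ by retaining the edges of $\omega\cap E(\sigma)$ and giving each component without a boundary vertex the spin $s_v$ of its lexicographically first vertex $v$. The other components receive their boundary spin. Then $F$ represents $\PSW$.

The value $F(\sigma)$ depends on $\sigma$ only through $\omega\cap E(\sigma)$. So $F$ ignores $\Lambda$ whenever no edge of $\omega$ touches $\Lambda$, which has probability at least $e^{-2d\beta|\Lambda|}$. Thus $\PSW$ is $e^{-2d\beta}$-forgetful, and \eqref{eq:gap} gives
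\[
\lambda(\PSW)\ge\tfrac14\,6^{-d}\,e^{-2d\beta L^d},
\]
where $L$ depends only on $d$ and the SSM constants.
\end{proof}

\section{SSM, systematic scan and general block dynamics}\label{sec:other}

The \emph{systematic scan} in the order $v_1,\dots,v_n$ has transition matrix $K_{\{v_1\}}\cdots K_{\{v_n\}}$. The \emph{heat-bath block dynamics} with blocks $A_1,\dots,A_r$ covering $V$ has transition matrix $\mathcal B=\frac1r\sum_iK_{A_i}$.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Since the potentials are finite, every single-site update produces spin $1$ with probability at least some $\alpha=\alpha(U,W,d)>0$. Drive the update at $v$ by an independent uniform variable $\xi_v\in[0,1]$, in such a way that the new spin is $1$ whenever $\xi_v\le\alpha$. The old spins in $\Lambda$ can be read only by updates in $\Lambda\cup\partial\Lambda$, and they are all overwritten. So the scan ignores $\Lambda$ if $\xi_v\le\alpha$ throughout $(\Lambda\cup\partial\Lambda)\cap V$. It is therefore $\alpha^{2d+1}$-forgetful, and by Theorem~\ref{thm:forget} its gap is at least a constant $c>0$.

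For block dynamics we use the even/odd reduction of~\cite{BCSV}. Let $V_{\rm e}$ and $V_{\rm o}$ be the sets of vertices with even and odd coordinate sum. The matrix $K_{V_{\rm e}}K_{V_{\rm o}}$ is a systematic scan, so for $\mu(f)=0$,
\[
c\|f\|\le\|f-K_{V_{\rm e}}K_{V_{\rm o}}f\|\le\|f-K_{V_{\rm e}}f\|+\|f-K_{V_{\rm o}}f\|.
\]
The even spins are independent given the odd ones, so the projections $K_{A_i\cap V_{\rm e}}$ commute and have product $K_{V_{\rm e}}$. Diagonalizing them simultaneously gives the first inequality below. The second holds because the range of $K_{A_i}$ lies in that of $K_{A_i\cap V_{\rm e}}$:
\[
\|f-K_{V_{\rm e}}f\|^2\le\sum_i\|f-K_{A_i\cap V_{\rm e}}f\|^2\le\sum_i\|f-K_{A_i}f\|^2=r\inner{f}{(I-\mathcal B)f}.
\]
The same bound holds for $V_{\rm o}$. Since $\mathcal B$ is positive semidefinite, $\lambda(\mathcal B)\ge c^2/(4r)$.
\end{proof}

\end{document}
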